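\documentclass[11pt,runningheads,orivec]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{xparse}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red,urlcolor=black]{hyperref}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Loss}{\mathcal L}
\newcommand{\DeltaX}{\Delta(\X)}
\newcommand{\one}{\mathbf 1}
\newcommand{\cav}{\operatorname{cav}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\argmax}{\operatorname*{arg\,max}}
\RenewDocumentEnvironment{proof}{O{}}%
{\par\noindent\textit{Proof\if\relax\detokenize{#1}\relax\else\ #1\fi.}\ }%
{\hfill\ensuremath{\square}\par\medskip}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2em}

\begin{document}

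\title{How Much Can AI Harm?\\Sharp Bounds for Advice before Costly Acquisition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{How Much Can AI Harm?}
\institute{}
\maketitle

\begin{abstract}
\normalsize
Free AI advice can worsen a final decision by displacing information that the decision maker would otherwise buy.
Chen, Lin, and Huang show that such gross harm is possible exactly when an optimized value function is nonconvex, and that it is impossible with two states.
This paper determines how large the harm can be and which acquisition costs permit it.
With \(n\) states and any uniformly posterior-separable cost, the loss is at most the largest cost of learning everything about the state except the distinction between one pair of states.
The bound is sharp for every strictly concave uncertainty function, even among nearly uninformative binary signals.
For Shannon costs with multiplier \(\lambda\) it equals \(\lambda\log(n-1)\), and the worst case at each prior has a closed form.
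A cost rules out harm in all decision problems if and only if the likelihood ratio between any two beliefs at which all further learning is costly takes at most two values.
Under Shannon costs, a finite linear test decides whether a given payoff matrix admits harm, and with three or more states almost every matrix without a dominant action does.
In homogeneous classification with Tsallis costs, harm is possible exactly for indices strictly between the Shannon and Gini cases.

\keywords{Rational Inattention \and AI-Assisted Decision-Making \and Worst-Case Analysis}
\end{abstract}

\section{Introduction}
\label{sec:intro}

A person who receives AI advice usually still decides how carefully to investigate.
An auditor who is told that one kind of fraud can be excluded may close a file that she would otherwise have examined in full.
The advice can be correct and her response rational, and yet her final judgment can be worse.

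Chen, Lin, and Huang~\cite{CLH} formalize this effect.
A Bayesian decision maker sees a free signal, buys further information at a uniformly posterior-separable (UPS) cost, and acts.
She maximizes payoff net of the cost, while the analyst cares about the gross payoff of her action.
Their main theorem says that advice is never harmful exactly when the gross value of optimal acquisition is convex in the belief.
They prove convexity for two states and give a three-state counterexample.
The criterion concerns a function that must first be computed from the acquisition problem, and it gives no bound on the loss when convexity fails.
The question studied here is

\begin{center}
\textit{How much decision quality can AI advice destroy, and which costs and payoffs prevent any loss?}
\end{center}

The paper has three main results.
First, we find the worst-case loss.
Although the gross value need not be convex, its maximum with an explicit cost-free benchmark always is.
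This yields an upper bound for every UPS cost, and the bound is exact for every strictly concave uncertainty function.
With \(n\) states it equals \(\lambda\log(n-1)\) under Shannon costs.
With nonnegative payoffs, advice always preserves a fraction \(1/(n-1)\) of gross utility, and no larger fraction holds for all costs.
The binary-state theorem of~\cite{CLH} is the case \(n=2\).

Second, we settle whether strict concavity can be dropped from the exact formula.
It cannot, because some nonzero costs rule out harm on arbitrarily large state spaces.
We characterize all such costs by a condition on likelihood ratios, with no smoothness or strictness assumption.
The differentiable ones are sums of binary-state costs over disjoint pairs of states.

Third, we give finer results for Shannon costs.
We compute the worst-case loss at each prior and extend the classification slope test of~\cite{CLH} to a finite linear test for arbitrary payoffs.
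The test shows that harm is generic once there are three states.

Two further results concern signals and other costs.
With three or more states and a strictly concave uncertainty function, every noisy informative signal is harmful in some decision problem.
For homogeneous classification with separable costs, we give a necessary and sufficient condition for the absence of harm, which answers a question of~\cite{CLH} for that class.

\subsection{Related Work}

\paragraph{AI-Assisted Human Decisions.}
Boyac{\i}, Canyakmaz, and de V\'ericourt~\cite{BCV} prove that machine input improves accuracy in a binary classification model with Shannon costs.
The closest work is~\cite{CLH}, from which we take the model and the tie-breaking rule.
Besides the results described above, that paper excludes harm under Shannon costs in homogeneous classification and in three-state weighted classification.
Our results add matching upper and lower bounds on the loss and a classification of harmless costs.

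\paragraph{Rational Inattention.}
Shannon costs go back to Sims~\cite{Sims}.
We use the optimality conditions of Mat\v{e}jka and McKay~\cite{MM} and of Caplin, Dean, and Leahy~\cite{CDL19}, who also solve homogeneous classification by a threshold rule.
Our lower bounds build payoffs from supporting hyperplanes of the uncertainty function.
Caplin, Dean, and Leahy~\cite{CDL22} use this device to rationalize behavior at one prior, and Lipnowski and Ravid~\cite{LR} extend their result to general costs.
We perturb the construction so that a single decision problem induces learning at the prior and no learning after advice.

\paragraph{Information Design and the Value of Information.}
The concavification method is that of Kamenica and Gentzkow~\cite{KG}.
Matyskov\'a and Montes~\cite{MaMo} reduce persuasion of a receiver who can buy information to beliefs at which she buys none, and they describe those beliefs by linear inequalities under Shannon costs.
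Both ideas enter our characterizations.
Whitmeyer~\cite{Whit} studies which changes in payoffs lead to more acquisition.
He designs costs to induce prescribed learning, and he uses crossing pairs of posteriors to separate two states from three.
We use related constructions to compare starting beliefs, and we identify the costs for which no crossing is available.

\section{Model}
\label{sec:model}

Section~\ref{subsec:prelim} recalls the acquisition problem, and Section~\ref{subsec:advice} defines the loss from advice.
Both follow~\cite{CLH}.

\subsection{Preliminaries: Costly Information Acquisition}
\label{subsec:prelim}

The state space \(\X\) has \(n\ge2\) elements, and \(e_x\in\DeltaX\) is the belief concentrated on \(x\).
Each action \(a\) in a finite set \(\A\) has a payoff vector \(u_a=u(a,\cdot)\in\R^n\).
Acting at belief \(\nu\) yields \(v(\nu)=\max_a u_a\cdot\nu\).
A \emph{split} of \(\mu\) is a finitely supported distribution \(\eta\) over beliefs with mean \(\mu\).

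\begin{definition}[UPS Cost]
An \emph{uncertainty function} is a continuous concave map \(\Phi:\DeltaX\to\R\).
It assigns to a split \(\eta\) of \(\mu\) the cost \(C^\Phi(\mu;\eta)=\Phi(\mu)-\E_\eta\Phi\).
\end{definition}

Shannon costs correspond to \(\Phi=\lambda H\), where \(\lambda>0\) and \(H(\nu)=-\sum_x\nu_x\log\nu_x\).
When convenient, we extend \(\Phi\) to \(\R^n_+\) by \(\Phi(t\nu)=t\Phi(\nu)\).
The extension is concave and superadditive.

A split of \(\mu\) is \emph{net-optimal} if it maximizes \(\E_\eta v-C^\Phi(\mu;\eta)\).
Equivalently, \(\E_\eta(v+\Phi)=\cav(v+\Phi)(\mu)\), where \(\cav\) denotes the least concave majorant.
Write \(W_\Phi(\mu)\) for the optimal net value.
A \emph{selected} split maximizes \(\E_\eta v\) among net-optimal splits.
One always exists~\cite[Appendix~A.1]{CLH}, and its gross utility \(\E_\eta v\) is denoted by \(G_\Phi(\mu)\).
Thus \(v\le W_\Phi\le G_\Phi\).

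\subsection{AI Advice and Gross Loss}
\label{subsec:advice}

An AI signal \(Y\) moves the prior \(\mu_0\) to the posterior \(\mu_y\) with probability \(\alpha_y\), at no cost.
Any split of \(\mu_0\) can arise in this way.
Acquisition then starts from \(\mu_y\).

\begin{definition}[Gross Loss]
The AI-assisted gross utility and the \emph{gross loss} are
\[
G^{\mathrm{AI}}_\Phi(Y,\mu_0)=\sum\nolimits_y\alpha_yG_\Phi(\mu_y),
\qquad
\Loss=G_\Phi(\mu_0)-G^{\mathrm{AI}}_\Phi(Y,\mu_0).
\]
The signal is \emph{gross-harmful} if \(\Loss>0\) and \emph{weakly gross-improving} otherwise.
An uncertainty function is \emph{harmless} if \(\Loss\le0\) for all finite decision problems, priors, and AI signals.
\end{definition}

By~\cite[Theorem~1]{CLH}, a given problem has no gross-harmful signal at any prior if and only if \(G_\Phi\) is convex.

\section{Characterization for General Decision Problems}
\label{sec:general}

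Section~\ref{subsec:bound} gives the worst-case loss.
Section~\ref{subsec:harmless} characterizes the costs for which it is zero.

\subsection{A Sharp Bound on Gross Harm}
\label{subsec:bound}

For states \(i\ne j\), the \emph{pair-pooling experiment} reveals the state, except that it sends the same message in states \(i\) and \(j\).
Let \(\eta^{ij}_\mu\) be the split it induces at \(\mu\), and define
\begin{equation}
V(\mu)=\max_{i\ne j}\E_{\eta^{ij}_\mu}v,
\qquad
\kappa_\Phi(\mu)=\max_{i\ne j}C^\Phi(\mu;\eta^{ij}_\mu),
\qquad
\bar\kappa_\Phi=\max_{\mu\in\DeltaX}\kappa_\Phi(\mu).
\end{equation}
The function \(V\) depends only on payoffs, and \(\kappa_\Phi\) depends only on the cost.
Both are continuous.

\begin{theorem}[Sharp Bound on Gross Harm]
\label{thm:main}
Fix an uncertainty function \(\Phi\).
\begin{enumerate}
\item For every decision problem, \(\max\{G_\Phi,V\}\) is convex, and every prior and AI signal satisfy
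\[
\Loss\le\sum\nolimits_y\alpha_y\kappa_\Phi(\mu_y)\le\bar\kappa_\Phi.
\]
\item If \(\Phi\) is strictly concave on \(\DeltaX\), the supremum of \(\Loss\) over decision problems, priors, and AI signals equals \(\bar\kappa_\Phi\).
It is approached with at most \(n+1\) actions, binary signals arbitrarily close to uninformative, and unique net-optimal splits at the prior and at both AI posteriors.
\end{enumerate}
In particular, the worst-case loss is \(\lambda\log(n-1)\) for \(\Phi=\lambda H\), and it is \(\gamma(n-2)/(n-1)\) for the Gini function \(\Phi(\nu)=\gamma(1-\sum_x\nu_x^2)\) with \(\gamma>0\).
\end{theorem}

Appendix~\ref{app:main} gives the proof.
If the decision maker beats \(V\) at the prior, her posteriors span a full-dimensional simplex.
Inside this simplex she can keep the same posteriors and adjust their weights.
On its boundary she uses at most \(n-1\) of them, and some pair-pooling experiment does at least as well.
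Convexity of \(V\) carries this comparison to all beliefs outside.
With two states, pair pooling reveals nothing, so \(\bar\kappa_\Phi=0\) and we recover~\cite[Theorem~2]{CLH}.

The bound does not grow with the stakes or with the number of actions.
The same argument also gives the worst case when payoffs are known and the cost is not.

\begin{proposition}[Worst Case over Costs]
\label{prop:payoff}
\begin{enumerate}
\item For a fixed decision problem, the supremum of \(\Loss\) over uncertainty functions, priors, and AI signals is \(\max_\mu\{V(\mu)-v(\mu)\}\).
\item If payoffs are nonnegative, then \(G^{\mathrm{AI}}_\Phi(Y,\mu_0)\ge G_\Phi(\mu_0)/(n-1)\).
No larger constant is valid for all \(\Phi\), even when \(u(a,x)=\one\{a=x\}\).
\end{enumerate}
\end{proposition}

Appendix~\ref{app:payoff} proves the proposition.

\subsection{Harmless Acquisition Costs}
\label{subsec:harmless}

It is natural to expect the worst-case loss to equal \(\bar\kappa_\Phi\) for every \(\Phi\).
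This is false.
When some experiments are free, only the beliefs at which free learning is exhausted matter.
Call a belief \emph{extreme} for \(\Phi\) if each of its nondegenerate splits has positive cost, and let \(\Ext(\Phi)\) be the set of these beliefs.
Say that beliefs \(c\) and \(d\) have a \emph{two-valued ratio} if \(c_x/d_x\in[0,\infty]\) takes at most two values on the states with \(c_x+d_x>0\).

\begin{theorem}[Characterization of Harmless Costs]
\label{thm:harmless}
An uncertainty function \(\Phi\) is harmless if and only if every two beliefs in \(\Ext(\Phi)\) have a two-valued ratio.
\end{theorem}

Appendix~\ref{app:harmless} gives the proof.
A ratio with three values produces two splits of one belief whose supports cross, and payoffs can be chosen so that advice replaces one split by the other.
If all ratios are two-valued, no crossing exists, and the information held after advice and acquisition can be taken to Blackwell dominate the information acquired without advice.

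For example, the extreme beliefs of \(\Phi(\nu)=\min_x\nu_x\) are the vertices and the uniform belief.
This cost is harmless for every \(n\), although \(\bar\kappa_\Phi=1/n\) when \(n\ge3\).
Hence Theorem~\ref{thm:main}(ii) fails without strict concavity.
Among differentiable costs, protection always comes from binary-state components.

\begin{corollary}[Differentiable Harmless Costs]
\label{cor:smooth}
Suppose \(\Phi\) is differentiable at all full-support beliefs.
Then \(\Phi\) is harmless if and only if \(\X\) can be partitioned into blocks \(J\) of size at most two such that \(\Phi(\mu)=\sum_J\Phi(\mu_J)\) for all \(\mu\), where \(\mu_J=\sum_{x\in J}\mu_xe_x\).
\end{corollary}

In words, the decision maker must be able to narrow the state down to two candidates for free.
Appendix~\ref{app:smooth} proves the corollary.

\section{Application: Shannon Acquisition Costs}
\label{sec:shannon}

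Throughout this section \(\Phi=\lambda H\).
Section~\ref{subsec:prior} fixes the prior, Section~\ref{subsec:test} fixes the payoffs, and Section~\ref{subsec:example} gives an example.
A prior without full support is handled by deleting its null states.

\subsection{The Worst Case at Each Prior}
\label{subsec:prior}

\begin{theorem}[Worst-Case Loss at a Given Prior]
\label{thm:prior}
Let \(\mu_0\) have full support, and let \(\tau\) be the unique positive solution of \(\sum_x\min\{\mu_0(x),\tau\}=(n-1)\tau\).
The supremum of \(\Loss\) over decision problems and AI signals at \(\mu_0\) is
\begin{equation}
-\lambda\sum\nolimits_x\mu_0(x)\log\max\{\mu_0(x),\tau\}.
\label{eq:prior}
\end{equation}
\end{theorem}

Appendix~\ref{app:prior} gives the proof.
In the limiting worst case, each realization of the advice excludes one state, and the decision maker leaves all remaining uncertainty unresolved.
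At the prior \((0.3,0.6,0.1)\) with \(\lambda=1\), Example~1 of~\cite{CLH} loses about \(0.064\).
Here \(\tau=0.4\), and the worst case is about \(0.673\).

\subsection{A Finite Test for Arbitrary Payoffs}
\label{subsec:test}

Set \(z^a_x=\exp(u(a,x)/\lambda)\).
Merge actions with identical payoffs, and delete every action that is not the unique maximizer of \(p\cdot z^a\) for any strictly positive vector \(p\).
This reduction leaves \(G_\Phi\) unchanged, as Appendix~\ref{app:test} shows.
In the reduced problem, a \emph{consideration set} is a set \(B=\argmax_a p\cdot z^a\) with \(p\) strictly positive.

\begin{theorem}[Linear Test]
\label{thm:test}
Every AI signal is weakly gross-improving at every full-support prior if and only if the following holds in the reduced problem.
For each consideration set \(B\), there are \(g\in\R^n\) and numbers \(\theta_{ab}\ge0\) such that
\begin{equation}
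g_x\le u(a,x)+\sum\nolimits_b\theta_{ab}\left(z^b_x/z^a_x-1\right)
\qquad\text{for all }a\text{ and }x,
\label{eq:test}
\end{equation}
with equality when \(a\in B\), and with \(\theta_{ab}=0\) when \(a\in B\) and \(b\notin B\).
\end{theorem}

The equalities are restrictive even when \(B\) has two elements, which gives the next result.

\begin{corollary}[Gross Harm Is Generic]
\label{cor:generic}
Fix any \(\lambda>0\).
\begin{enumerate}
\item A two-action problem admits no gross harm if and only if one action weakly dominates the other, or the payoff difference takes exactly one positive value and exactly one negative value, and possibly the value zero.
\item Suppose no action weakly dominates all others, and each difference \(u_a-u_b\) with \(a\ne b\) takes at least three distinct nonzero values.
Then some AI signal is gross-harmful at some prior.
\end{enumerate}
\end{corollary}

Appendix~\ref{app:test} proves both statements.
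For \(n\ge3\), the condition on differences in part~(ii) holds outside a finite union of hyperplanes.
Thus the guarantees for homogeneous and three-state classification in~\cite{CLH} fail after almost every small perturbation of the full payoff matrix when \(n\ge3\).

\subsection{A Nearly Worst-Case Example}
\label{subsec:example}

\begin{example}[Exclusion Advice]
\label{ex:exclusion}
There are three equally likely diseases, and \(\lambda=1\).
Fix \(K>4\).
Each disease has a targeted treatment, which pays \(\log K\) against that disease and \(\log4\) otherwise.
Each pair of diseases has a broad treatment, which pays \(\log(K/2+3)\) on that pair and \(0\) otherwise.

\emph{No-AI benchmark.}
The decision maker runs a diagnosis and uses only targeted treatments.
Her gross utility is \((K\log K+8\log4)/(K+8)\).

\emph{AI-assisted policy.}
The AI names, uniformly at random, one disease that the patient does not have.
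The decision maker then acquires nothing and gives the broad treatment for the other two.
Her gross utility is \(\log(K/2+3)\).

\emph{Comparison.}
At \(K=1000\), gross utility falls from about \(6.8639\) to about \(6.2206\).
As \(K\to\infty\), the loss tends to \(\log2\), the bound in Theorem~\ref{thm:main}.
\end{example}

Appendix~\ref{app:example} verifies both policies.

\section{Discussion and Extension}
\label{sec:discussion}

Section~\ref{subsec:signals} asks whether accuracy can make advice safe.
Section~\ref{subsec:classification} studies classification under costs other than Shannon's.

\subsection{Signal Informativeness}
\label{subsec:signals}

Theorem~\ref{thm:main} can be applied at each posterior of a given signal.
It follows that replacing any signal by a Blackwell more informative one lowers gross utility by at most \(\bar\kappa_\Phi\), so losses from successive upgrades cannot accumulate beyond this amount.
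However, no level of accuracy makes a noisy signal safe in all problems.

\begin{proposition}[Every Noisy Signal Can Harm]
\label{prop:noisy}
Let \(n\ge3\) and let \(\Phi\) be strictly concave.
Suppose \(Y\) induces at least two distinct posteriors at \(\mu_0\), all with full support.
Then \(Y\) is gross-harmful at \(\mu_0\) in some decision problem.
\end{proposition}

Appendix~\ref{app:noisy} gives the construction.

\subsection{Extension: Classification beyond Shannon Costs}
\label{subsec:classification}

Let \(\A=\X\) and \(u(a,x)=b_x+w\one\{a=x\}\) with \(w>0\).
Let \(\Phi(\nu)=\sum_x\phi(\nu_x)\), where \(\phi\) is continuous and strictly concave on \([0,1]\) and continuously differentiable on \((0,1]\).
When \(w<\phi'(0+)-\phi'(1)\), define an increasing function \(h\) and numbers \(0<l_n<\dots<l_1<1\) by
\[
\phi'(h(l))=\phi'(l)-w,
\qquad
h(l_k)+(k-1)l_k=1.
\]
The domain of \(h\) is \((0,l_1]\).
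At an optimal posterior, \(h(l)\) is the probability of the chosen label when each other label under consideration has probability \(l\).

\begin{theorem}[Homogeneous Classification with Separable Costs]
\label{thm:classification}
Let \(n\ge3\).
Every AI signal is weakly gross-improving at every prior if and only if either \(w\ge\phi'(0+)-\phi'(1)\) or \(h\) is convex on \([l_n,l_2]\).
For the Tsallis family \(\phi(p)=(p-p^q)/(q-1)\) with \(q>0\), where \(q=1\) means Shannon entropy, gross harm is possible if and only if
\[
1<q<2
\qquad\text{and}\qquad
w<q/(q-1).
\]
\end{theorem}

Appendix~\ref{app:classification} gives the proof.
The function \(h\) is affine for Shannon costs, which recovers the guarantee in~\cite[Proposition~1]{CLH}, and also for Gini costs \((q=2)\).
It is strictly concave for every index between them.
Equal stakes alone therefore do not protect a classifier.

\section{Conclusion}
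\label{sec:conclusion}

The gross harm from AI advice is bounded by the cost of a pair-pooling experiment, and this bound is exact for every strictly concave uncertainty function.
Harm is absent from all decision problems exactly when extreme beliefs have two-valued likelihood ratios.
Under Shannon costs with at least three states, almost every problem without a dominant action admits harm, but the loss never exceeds \(\lambda\log(n-1)\).
An evaluator who knows the cost of attention can therefore bound the damage without knowing the stakes or the AI system.

Two questions are left open.
For an uncertainty function that is neither strictly concave nor harmless, our results place the worst-case loss in \((0,\bar\kappa_\Phi]\) but do not determine it.
Theorem~\ref{thm:classification} also does not cover unequal stakes or nonseparable costs.

\begin{thebibliography}{99}

\bibitem{BCV}
Boyac{\i}, T., Canyakmaz, C., de V\'ericourt, F.:
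Human and machine: The impact of machine input on decision making under cognitive limitations.
Management Science \textbf{70}(2), 1258--1275 (2024)

\bibitem{CDL19}
Caplin, A., Dean, M., Leahy, J.:
Rational inattention, optimal consideration sets, and stochastic choice.
Review of Economic Studies \textbf{86}(3), 1061--1094 (2019)

\bibitem{CDL22}
Caplin, A., Dean, M., Leahy, J.:
Rationally inattentive behavior: Characterizing and generalizing Shannon entropy.
Journal of Political Economy \textbf{130}(6), 1676--1715 (2022)

\bibitem{CLH}
Chen, K., Lin, T., Huang, J.:
Does AI help or harm? Endogenous information acquisition with AI advice.
arXiv:2609.35137 (2026)

\bibitem{KG}
Kamenica, E., Gentzkow, M.:
Bayesian persuasion.
American Economic Review \textbf{101}(6), 2590--2615 (2011)

\bibitem{LR}
Lipnowski, E., Ravid, D.:
Predicting choice from information costs.
arXiv:2205.10434 (2022)

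\bibitem{MM}
Mat\v{e}jka, F., McKay, A.:
Rational inattention to discrete choices: A new foundation for the multinomial logit model.
American Economic Review \textbf{105}(1), 272--298 (2015)

\bibitem{MaMo}
Matyskov\'a, L., Montes, A.:
Bayesian persuasion with costly information acquisition.
Journal of Economic Theory \textbf{211}, 105678 (2023)

\bibitem{Roc69}
Rockafellar, R.T.:
The elementary vectors of a subspace of \(R^N\).
In: Combinatorial Mathematics and Its Applications, pp.~104--127. University of North Carolina Press (1969)

\bibitem{Roc70}
Rockafellar, R.T.:
Convex Analysis.
Princeton University Press (1970)

\bibitem{Sims}
Sims, C.A.:
Implications of rational inattention.
Journal of Monetary Economics \textbf{50}(3), 665--690 (2003)

\bibitem{Whit}
Whitmeyer, M.:
Making information more valuable.
arXiv:2210.04418, version of April 2026

\end{thebibliography}

\newpage
\appendix
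\renewcommand{\theHsection}{appendix.\arabic{section}}
\renewcommand{\theHsubsection}{appendix.\arabic{section}.\arabic{subsection}}

\section{Proofs for Main Results}

Affine functions on \(\DeltaX\) are identified with vectors in \(\R^n\), and \(|\cdot|\) applied to a vector is the Euclidean norm.

\subsection{A Tool for Constructing Gross Harm}

Call a belief \(s\) \emph{exposed} if some affine function \(T_s\ge\Phi\) equals \(\Phi\) only at \(s\).
If \(\Phi\) is strictly concave, every full-support belief is exposed.

\begin{lemma}[Prescribed Acquisition]
\label{lem:implement}
Let \(Q\) and \(R\) be nonempty finite sets of exposed beliefs with \(R\cap\conv Q=\varnothing\).
There is a decision problem with \(|Q|+|R|\) actions and the following properties.
\begin{enumerate}
\item At each belief in \(\conv Q\), the net-optimal splits are exactly those supported on \(Q\). Moreover, \(v=-\Phi\) on \(Q\).
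\item At each \(r\in R\), only the degenerate split is net-optimal, and \(G_\Phi(r)=v(r)<-\Phi(r)\).
\end{enumerate}
Hence, if \(\eta\) and \(\eta'\) are splits of \(\mu_0\) supported on \(Q\) and \(R\), respectively, the AI signal inducing \(\eta'\) has
\begin{equation}
\Loss>\E_{\eta'}\Phi-\E_\eta\Phi.
\label{eq:implement}
\end{equation}
\end{lemma}

\begin{proof}
Let \(D\) be the distance to \(\conv Q\), a convex function on \(\R^n\).
For \(r\in R\), choose an affine \(\ell_r\le D\) with \(\ell_r(r)=D(r)\).
Fix \(0<\beta<\min_RD\), and put
\[
f_r(\nu)=\beta-\ell_r(\nu)+\delta\left(|r|^2-2r\cdot\nu\right).
\]
For small \(\delta>0\), we have \(f_r>0\) on \(Q\) and \(f_r(r)<0\).
For \(r'\ne r\) in \(R\), we also have \(f_{r'}(r)-f_r(r)\ge\delta|r-r'|^2>0\).
Set \(f_q=0\) for \(q\in Q\), and let \(f=\min_{s\in Q\cup R}f_s\).
Then \(f=f_s\) on a neighborhood of each \(s\in Q\cup R\).

Give action \(s\in Q\cup R\) the payoff \(u_s=-T_s+\varepsilon f_s\).
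Then
\[
\varepsilon f-(u_s+\Phi)=(T_s-\Phi)-\varepsilon(f_s-f).
\]
The last term vanishes on an open neighborhood of \(s\), and \(T_s-\Phi\) is bounded away from zero outside that neighborhood.
For small \(\varepsilon>0\), the right side is therefore nonnegative and vanishes only at \(s\).
Thus \(v+\Phi\le\varepsilon f\), with equality exactly on \(Q\cup R\).
In particular, \(v+\Phi\le0\) with equality exactly on \(Q\), which gives~(i).
Also, \(v+\Phi\le\varepsilon f_r\) with equality exactly at \(r\), which gives~(ii).
Finally, \(G_\Phi(\mu_0)\ge-\E_\eta\Phi\) and \(\E_{\eta'}G_\Phi<-\E_{\eta'}\Phi\).
\end{proof}

\subsection{Sharp Bound on Gross Harm}
\label{app:main}

\begin{proof}[of Theorem~\ref{thm:main}]
\emph{Part~(i).}
The function \(V\) is convex because
\[
\E_{\eta^{ij}_\mu}v=\max_a\{\mu_iu(a,i)+\mu_ju(a,j)\}+\sum_{x\ne i,j}\mu_xv(e_x).
\]
Moreover, any split of \(\mu\) with at most \(n-1\) posteriors has gross utility at most \(V(\mu)\).
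Indeed, it uses a set \(B\) of at most \(n-1\) actions and earns at most \(\sum_x\mu_x\max_{a\in B}u(a,x)\).
Two states share a best action in \(B\), and the experiment pooling them earns at least this amount.

Let \(M=\max\{G_\Phi,V\}\).
We show that at each \(\mu_0\) some affine minorant of \(M\) touches \(M\), which proves convexity.
If \(G_\Phi(\mu_0)\le V(\mu_0)\), take a linear piece of \(V\) that is active at \(\mu_0\).

Suppose \(G_\Phi(\mu_0)>V(\mu_0)\), and let \(\eta\) be a selected split at \(\mu_0\) with the fewest posteriors.
They are affinely independent.
Otherwise their weights could be moved in both directions along an affine dependence.
Net utility is linear and maximal along this line, so it is constant, and the same then holds for gross utility.
Moving until a weight vanishes would give a smaller selected split.
Since \(G_\Phi(\mu_0)>V(\mu_0)\), there are exactly \(n\) posteriors.
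They span a full-dimensional simplex \(P\) with \(\mu_0\) in its interior.
Let \(g\) be the affine function that agrees with \(v\) at the vertices of \(P\).

Every split \(\eta'\) supported on these vertices is net-optimal at its own mean.
If a split \(\zeta\) did strictly better there, \(\eta+\varepsilon(\zeta-\eta')\) would be a strictly better split of \(\mu_0\) for small \(\varepsilon>0\).
Hence \(G_\Phi\ge g\) on \(P\), with equality at \(\mu_0\).
Each boundary point of \(P\) splits into at most \(n-1\) vertices, so \(V\ge g\) on the boundary.
The convex function \(V-g\) is negative at \(\mu_0\) and nonnegative where a ray from \(\mu_0\) leaves \(P\).
It is therefore positive outside \(P\).
Thus \(M\ge g\) everywhere, and \(M(\mu_0)=g(\mu_0)\).

Jensen's inequality now gives \(G_\Phi(\mu_0)\le\sum_y\alpha_yM(\mu_y)\), so
\begin{equation}
\Loss\le\sum\nolimits_y\alpha_y\max\{V(\mu_y)-G_\Phi(\mu_y),0\}.
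\label{eq:basic}
\end{equation}
Pair pooling is always feasible, so \(G_\Phi\ge W_\Phi\ge V-\kappa_\Phi\).
This proves~(i).

\emph{Part~(ii).}
Take a pair-pooling split with cost \(\bar\kappa_\Phi\).
It has at most \(n-1\) posteriors, which are affinely independent because their supports are disjoint.
Mix each of them with the uniform belief, using a common small weight.
This gives a split \(\eta\) whose cost is arbitrarily close to \(\bar\kappa_\Phi\) and whose support \(Q\) consists of affinely independent full-support beliefs.
Let \(\mu_0\) be its mean.

Since \(|Q|\le n-1\), some nonzero \(\rho\in\R^n\) is orthogonal to \(Q\).
It is not a multiple of \(\one\), so there is a vector \(d\) with \(\one\cdot d=0\) and \(\rho\cdot d\ne0\).
For small \(\delta>0\), the beliefs \(\mu_\pm=\mu_0\pm\delta d\) have full support and lie outside \(\conv Q\).
Apply Lemma~\ref{lem:implement} with \(R=\{\mu_+,\mu_-\}\).
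The equal-weight signal on \(R\) has
\[
\Loss>\tfrac12\Phi(\mu_+)+\tfrac12\Phi(\mu_-)-\E_\eta\Phi,
\]
and the right side tends to \(C^\Phi(\mu_0;\eta)\) as \(\delta\to0\).
The lemma and the affine independence of \(Q\) give uniqueness of the three net-optimal splits.

\emph{The two constants.}
Write a pair-pooling split as posteriors \(\nu^k\) with weights \(r_k\).
Its Shannon cost is \(\lambda H(r)\le\lambda\log(n-1)\).
Its Gini cost is
\[
\frac\gamma2\sum_{k,l}r_kr_l|\nu^k-\nu^l|^2\le\gamma\Big(1-\sum_kr_k^2\Big)\le\gamma\,\frac{n-2}{n-1}.
\]
Both bounds are attained when \(\mu\) is uniform on \(n-1\) states and the pooled pair contains the null state.
\end{proof}

\subsection{Worst Case over Costs}
\label{app:payoff}

\begin{proof}[of Proposition~\ref{prop:payoff}]
The upper bound in~(i) follows from Eq.~\eqref{eq:basic} and \(G_\Phi\ge v\).
If payoffs are nonnegative, each of the \(n-1\) messages of a pair-pooling experiment contributes at most \(v(\mu)\) to expected gross utility.
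Then \(\max\{G_\Phi,V\}\le(n-1)G_\Phi\), and convexity of the left side gives the inequality in~(ii).

For sharpness, start from any pair-pooling split \(\eta^{ij}_\mu\).
Construct \(\eta\), \(Q\), \(\mu_0\), \(\rho\), and \(\mu_\pm\) from it as in the proof of Theorem~\ref{thm:main}(ii).
Let
\[
f(\nu)=\min\{0,\ 2-|\nu-\mu_0|^2-K(\rho\cdot\nu)^2\},
\]
with \(K\) so large that \(f(\mu_\pm)<0\).
This function is concave and vanishes on \(Q\).
For \(\varepsilon\in(0,1)\), take the uncertainty function \(\Phi=f-(1-\varepsilon)v\), so that \(v+\Phi=f+\varepsilon v\).
A net-optimal split \(\zeta\) of \(\mu_0\) satisfies
\(\varepsilon\E_\zeta v\ge\E_\zeta(f+\varepsilon v)\ge\varepsilon\E_\eta v\).
A net-optimal split \(\zeta\) of \(\mu_\pm\) satisfies
\[
\E_\zeta|\nu-\mu_\pm|^2\le f(\mu_\pm)-\E_\zeta f\le\varepsilon(\max v-\min v).
\]
Thus \(G_\Phi(\mu_0)\ge\E_\eta v\), while \(G_\Phi(\mu_\pm)\to v(\mu_\pm)\) as \(\varepsilon\to0\).
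Now let \(\delta\) and the mixing weight tend to zero.
The lower bound on no-AI gross utility tends to \(\E_{\eta^{ij}_\mu}v\), and AI-assisted gross utility tends to \(v(\mu)\).
Maximizing over \(\mu,i,j\) proves~(i).
For \(u(a,x)=\one\{a=x\}\) and \(\mu\) uniform on \(n-1\) states, we have \(V(\mu)=1\) and \(v(\mu)=1/(n-1)\), which completes~(ii).
\end{proof}

\subsection{Tools for Extreme Beliefs}

The next three lemmas are used for Theorem~\ref{thm:harmless}.
Call a split \emph{free} if its cost is zero.

\begin{lemma}[Free Splits]
\label{lem:free}
For any uncertainty function \(\Phi\), every belief has a free split supported on \(\Ext(\Phi)\).
Every extreme belief is a limit of exposed beliefs.
\end{lemma}

\begin{proof}
Write \((\mu,\Phi(\mu))\) as a convex combination of finitely many extreme points of the compact convex set \(\{(\nu,t):\min\Phi-1\le t\le\Phi(\nu)\}\).
Concavity forces these points onto the graph of \(\Phi\).
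Their first coordinates are extreme beliefs and form a free split.

Let \(D\) be the closure of the set of exposed beliefs.
The finite convex function \(\sigma(p)=\max_{\nu\in\DeltaX}\{\Phi(\nu)+p\cdot\nu\}\) is differentiable on a dense set~\cite[Theorem~25.5]{Roc70}.
Each maximizer is a subgradient of \(\sigma\), so on that set the maximizer is unique and hence exposed.
By continuity, the maximum is attained in \(D\) for every \(p\).

Consider the closed convex set
\(Z=\conv\{(\nu,\Phi(\nu)):\nu\in D\}-(\{0\}\times\R_+)\).
If \((\mu,\Phi(\mu))\notin Z\), strict separation gives \(p\) and \(s\ge0\) with
\(p\cdot\mu+s\Phi(\mu)>\max_{\nu\in D}\{p\cdot\nu+s\Phi(\nu)\}\).
Increasing \(s\) slightly and rescaling gives \(s=1\), a contradiction.
Thus every belief has a free split supported on \(D\).
For an extreme belief this split is degenerate, so the belief lies in \(D\).
\end{proof}

A \emph{circuit} is a minimal linearly dependent set of beliefs.
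Its linear dependence is unique up to scale, and the coefficients sum to zero.

\begin{lemma}[Circuits with Two-Valued Ratios]
\label{lem:circuit}
If every two members of a circuit have a two-valued ratio, one member is a convex combination of the others.
\end{lemma}

\begin{proof}
Any two supports are nested or disjoint, since otherwise the ratio takes the values \(0\), \(\infty\), and a finite positive value.
Let \(c\) be a member with inclusion-maximal support.
Restricting the dependence to the coordinates in \(\supp c\) shows that the members supported there are already dependent.
By minimality they form the whole circuit, so we may assume \(\supp c=\X\).

It suffices to write one member as a nonnegative combination of the others.
This property and the hypothesis are unchanged by positive rescaling of coordinates or of members.
We may therefore take \(c=\one\) and write each other member as
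\[
d_i=t_i\one+\one_{A_i},
\qquad t_i\ge0,\quad\varnothing\ne A_i\subsetneq\X.
\]
If \(A_i=A_j\) with \(t_i>t_j\), then \(d_i=d_j+(t_i-t_j)c\) and we are done.
Assume the sets are distinct.
Any two are nested or disjoint, since otherwise \(d_i/d_j\) takes strictly decreasing values on \(A_i\setminus A_j\), \(A_i\cap A_j\), and \(A_j\setminus A_i\).

The indicators of \(\X\) and the sets \(A_i\) are linearly dependent.
If each set in this family contained a state lying in no smaller set of the family, the indicators would be independent by triangularity.
So some set is the disjoint union of smaller ones, say \(A_1,\ldots,A_k\) with \(k\ge2\).
If that set is \(\X\), then \(\sum_{i=1}^kd_i=(1+\sum_{i=1}^kt_i)c\) and we are done.
Otherwise call it \(A_0\subsetneq\X\).
Then
\[
d_0=\sum_{i=1}^kd_i+\Big(t_0-\sum_{i=1}^kt_i\Big)c,
\]
and it remains to show that the last coefficient is nonnegative.

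At most one of \(t_1,\ldots,t_k\) is positive.
Indeed, if \(t_i,t_j>0\), then \(d_i/d_j\) takes strictly decreasing values on \(A_i\), \(\X\setminus A_0\), and \(A_j\).
If \(t_i>0\), the values of \(d_0/d_i\) on \(A_0\setminus A_i\), \(A_i\), and \(\X\setminus A_0\) are
\[
\frac{t_0+1}{t_i},\qquad\frac{t_0+1}{t_i+1},\qquad\frac{t_0}{t_i}.
\]
The first exceeds the other two, so those two coincide and \(t_i=t_0\).
In all cases \(t_0\ge\sum_{i=1}^kt_i\).
\end{proof}

\begin{lemma}[The Free Split Is Least Informative]
\label{lem:least}
Let \(\Psi\) be an uncertainty function whose extreme beliefs have pairwise two-valued ratios.
Let \(\eta\) and \(\eta'\) be splits of the same belief, both supported on \(\Ext(\Psi)\), and suppose \(\eta\) is free for \(\Psi\).
Then \(\E_\eta\psi\le\E_{\eta'}\psi\) for every convex \(\psi\).
\end{lemma}

\begin{proof}
Since \(\eta\) is free and \(\Psi\) is concave, \(\Psi\) is affine on \(\conv\supp\eta\).
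The signed weights \(\eta'-\eta\) form a linear dependence among beliefs.
Every linear dependence is a finite sum of circuit dependences whose nonzero coefficients have the same signs as in the original~\cite{Roc69}.
In each summand, the beliefs with negative coefficients lie in \(\supp\eta\).
By Lemma~\ref{lem:circuit}, the summand has only one positive or only one negative coefficient.
In the first case an extreme belief would have a nondegenerate split on \(\supp\eta\).
That split would be free, which is impossible.
So each summand is a positive multiple of a split minus the point mass at its mean.
Jensen's inequality, summed over these terms, proves the claim.
\end{proof}

\subsection{Characterization of Harmless Costs}
\label{app:harmless}

\begin{proof}[of Theorem~\ref{thm:harmless}]
\emph{Sufficiency.}
Fix a decision problem, and let \(F=v+\Phi\) and \(\Psi=\cav F\).
The function \(\Psi\) is upper semicontinuous by compactness.
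It is lower semicontinuous because it is concave on a polytope~\cite[Theorem~10.2]{Roc70}.
Thus \(\Psi\) is an uncertainty function.
Put \(S=\Ext(\Psi)\).

A net-optimal split \(\zeta\) of \(\mu\) is free for \(\Psi\), since
\(\Psi(\mu)=\E_\zeta F\le\E_\zeta\Psi\le\Psi(\mu)\).
At \(\mu\in S\) it must be degenerate, so \(F=\Psi\) on \(S\).
Any split of \(\mu\in S\) that is free for \(\Phi\) is net-optimal by convexity of \(v\), and is therefore degenerate.
Hence \(S\subseteq\Ext(\Phi)\), and Lemma~\ref{lem:least} applies to \(\Psi\).

Every belief has a selected split supported on \(S\).
To obtain one, start from any selected split and replace each posterior by a split on \(S\) that is free for \(\Psi\), using Lemma~\ref{lem:free}.
The result is net-optimal because \(F=\Psi\) on \(S\), and its gross utility is no lower.
Choose such splits \(\eta\) at \(\mu_0\) and \(\eta_y\) at each \(\mu_y\).
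Lemma~\ref{lem:least} with \(\eta'=\sum_y\alpha_y\eta_y\) and \(\psi=v\) gives \(\Loss\le0\).

\emph{Necessity.}
Suppose the ratio of \(c,d\in\Ext(\Phi)\) takes at least three values.
Choose a state \(x\) at which it takes an intermediate value \(t\in(0,\infty)\).
Then
\[
c=td+\sum_{x'\ne x}\gamma_{x'}e_{x'},
\]
where some \(\gamma_{x'}\) is positive and some is negative.
The vectors on the right form a basis because \(d_x>0\).
Thus these \(n+1\) distinct extreme beliefs have a unique dependence up to scale, with at least two positive and two negative coefficients.
Both properties survive small perturbations.
By Lemma~\ref{lem:free}, we may replace all \(n+1\) beliefs by exposed ones.

After normalization, the positive and negative parts of the dependence are two splits of one belief with disjoint supports.
No point of either support lies in the convex hull of the other, since that would give a dependence in which one sign occurs only once.
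Label the splits so that \(\E_{\eta'}\Phi\ge\E_\eta\Phi\).
Eq.~\eqref{eq:implement} gives a decision problem with \(\Loss>0\).
\end{proof}

\subsection{Differentiable Harmless Costs}
\label{app:smooth}

\begin{proof}[of Corollary~\ref{cor:smooth}]
If \(\Phi\) has the stated form, learning the block is free, so each extreme belief is supported in one block.
All ratios are then two-valued, and Theorem~\ref{thm:harmless} applies.

Conversely, let \(\Phi\) be harmless.
Subtract a linear function so that \(\Phi(e_x)=0\) for all \(x\).
Supports of extreme beliefs are nested or disjoint, and all vertices are extreme.
The maximal supports therefore partition \(\X\) into blocks \(J\).
Grouping a free split on \(\Ext(\Phi)\) by blocks and using superadditivity gives \(\Phi(\mu)=\sum_J\Phi(\mu_J)\).
Each summand is differentiable where its coordinates are positive.
Restricting to one block, it suffices to show that no full-support extreme belief exists when \(n\ge3\).

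Let \(c\) be such a belief.
Points of two different open segments \((c,e_x)\) and \((c,e_{x'})\) have a ratio with three values.
So at least \(n-1\) of these open segments contain no extreme belief.
Take a belief on one of them, and apply Lemma~\ref{lem:least} with \(\eta'\) supported on the endpoints and \(\psi\) the distance to the closed segment.
Its free split on \(\Ext(\Phi)\) stays in the segment and hence uses only the endpoints.
Thus \(\Phi\) is affine on the segment, and \(\partial_x\Phi(c)=\Phi(e_x)=0\).

It follows that \(\nabla\Phi(c)=\gamma e_j\) for some \(j\) and \(\gamma\).
Concavity and homogeneity give \(\Phi(\nu)\le\gamma\nu_j\), with equality at \(c\).
Hence \(\gamma=\gamma_j:=\sup_{\nu_j>0}\Phi(\nu)/\nu_j\).
Every full-support extreme belief therefore lies in one of at most \(n\) convex sets \(\{\nu:\Phi(\nu)=\gamma_j\nu_j\}\), on each of which \(\Phi\) is linear.
Within such a set no extreme belief is a convex combination of others, so there are at most \(n\) of them by Lemma~\ref{lem:circuit}.
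An extreme belief without full support has a two-valued ratio with \(c\), so it equals \(c\) conditioned on an event.
Altogether \(\Ext(\Phi)\) is finite, and \(\Phi\) is polyhedral by Lemma~\ref{lem:free}.
A polyhedral concave function that is differentiable on the interior is affine.
Then \(c\) is not extreme, a contradiction.
\end{proof}

\subsection{The Shannon Worst Case at Each Prior}
\label{app:prior}

\begin{proof}[of Theorem~\ref{thm:prior}]
The continuous map \(\tau\mapsto\sum_x\min\{\mu_0(x)/\tau,1\}\) equals \(n\) up to \(\min_x\mu_0(x)\) and then decreases strictly to zero, so \(\tau\) is well defined.
Set \(m_x=\max\{\mu_0(x),\tau\}\).
The defining equation gives \(\sum_xm_x=1+\tau\).

For the upper bound, take a belief \(\mu\) and a pair with \(m_i\ge m_j\).
Assign weight \(m_i\) to the cell \(\{i,j\}\) and weight \(m_x\) to each remaining singleton.
The weights sum to \(1+\tau-m_j\le1\).
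The cost of \(\eta^{ij}_\mu\) is \(\lambda\) times the entropy of this partition, so Gibbs' inequality gives
\[
C^\Phi(\mu;\eta^{ij}_\mu)
\le-\lambda(\mu_i+\mu_j)\log m_i-\lambda\sum_{x\ne i,j}\mu_x\log m_x
\le-\lambda\sum_x\mu_x\log m_x.
\]
The last expression is linear in \(\mu\).
Theorem~\ref{thm:main}(i) therefore bounds \(\Loss\) by the quantity in Eq.~\eqref{eq:prior}.

For the lower bound, consider the states \(j\) with \(\mu_0(j)<\tau\).
Give the belief \(\mu^j=m-\tau e_j\) the weight \(\alpha_j=1-\mu_0(j)/\tau\).
These weights sum to one, and the mean belief is \(\mu_0\).
Since \(\mu^j\) vanishes at \(j\) and agrees with \(m\) elsewhere, \(\lambda\sum_j\alpha_jH(\mu^j)\) equals the quantity in Eq.~\eqref{eq:prior}.
For \(s\in(0,1)\), let
\[
Q=\{(1-s^2)\mu_0+s^2e_x\}_{x},
\qquad
R=\{(1-s)\mu_0+s\mu^j\}_{j},
\]
with weights \(\mu_0(x)\) and \(\alpha_j\).
Both are splits of \(\mu_0\) into full-support beliefs.
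The point of \(R\) indexed by \(j\) has \(j\)th coordinate \((1-s)\mu_0(j)<(1-s^2)\mu_0(j)\), so it lies outside \(\conv Q\).
Apply Eq.~\eqref{eq:implement} and let \(s\to1\).
\end{proof}

\subsection{The Linear Test and Generic Harm}
\label{app:test}

We use the following form of the Shannon solution~\cite{MM,CDL19}, also derived in the appendices of~\cite{CLH}.
An action distribution \(r\) is optimal at \(\mu\) exactly when it maximizes \(\sum_x\mu_x\log\sum_ar_az^a_x\).
With \(p_x=\mu_x/\sum_ar_az^a_x\), this is equivalent to
\begin{equation}
p\cdot z^a\le1\quad\text{for all }a,
\qquad
p\cdot z^a=1\quad\text{if }r_a>0.
\label{eq:kkt}
\end{equation}
All optimal \(r\) give the same \(p\).
The joint probability of action \(a\) and state \(x\) is \(r_ap_xz^a_x\), so
\begin{equation}
G_\Phi(\mu)=\max_{r\text{ optimal}}\ \sum_{a,x}r_ap_xz^a_xu(a,x).
\label{eq:gross}
\end{equation}

\begin{proof}[of Theorem~\ref{thm:test}]
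\emph{Reduction.}
The retained vectors \(z^b\) are the vertices of \(\conv\{z^a\}-\R^n_+\).
Each deleted \(z^a\) is thus coordinatewise at most a convex combination of retained ones.
Consequently, a solution of Eq.~\eqref{eq:kkt} for the reduced problem also solves it for the original problem.
Conversely, suppose an optimal \(r\) uses a deleted action.
Eq.~\eqref{eq:kkt} forces its vector to equal the dominating combination on \(\supp\mu\).
Moving its weight to that combination preserves optimality and does not lower gross utility, because \(t\log t\) is convex.
Hence \(G_\Phi\) is unchanged.

\emph{Sufficiency.}
Let \(\mu_0\) have full support.
Its vector \(p\) is strictly positive and defines a consideration set \(B\).
Take the corresponding \(g\) and \(\theta\).
For any belief \(\mu\), let \((r',p')\) attain Eq.~\eqref{eq:gross}.
Multiply Eq.~\eqref{eq:test} by \(r'_ap'_xz^a_x\) and sum to obtain
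\[
g\cdot\mu\le G_\Phi(\mu)+\sum_{a,b}r'_a\theta_{ab}\,p'\cdot(z^b-z^a)\le G_\Phi(\mu).
\]
At \(\mu_0\) only actions in \(B\) are used, and both inequalities are equalities.
Averaging over the AI posteriors gives \(\Loss\le0\).

\emph{Necessity.}
Let \(B=\argmax_ap\cdot z^a\), with \(p\) strictly positive and scaled so that the maximum is one.
By Eq.~\eqref{eq:kkt}, the uniform distribution on \(B\) is optimal at the full-support prior
\(\mu_0(x)=p_x\sum_{a\in B}z^a_x/|B|\).
Since no signal is harmful at \(\mu_0\), the function \(G_\Phi\) agrees there with its convex envelope.
A supporting hyperplane gives \(g\) with \(g\cdot\mu\le G_\Phi(\mu)\) for all \(\mu\), and equality at \(\mu_0\).

For each action \(a\), consider the cone
\(N_a=\{q\ge0:q\cdot z^a\ge q\cdot z^b\text{ for all }b\}\).
In the reduced problem, the strictly positive \(q\) for which \(a\) is the unique maximizer are dense in \(N_a\).
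Scale such a \(q\) so that \(q\cdot z^a=1\).
At the belief \((q_xz^a_x)_x\), the only optimal policy is to choose \(a\).
By continuity, \(\sum_xq_xz^a_x(u(a,x)-g_x)\ge0\) for all \(q\in N_a\).
Farkas' lemma gives \(\theta_{ab}\ge0\) and \(s^a\in\R^n_+\) with
\[
z^a_x\,(u(a,x)-g_x)=\sum_b\theta_{ab}(z^a_x-z^b_x)+s^a_x.
\]
This proves Eq.~\eqref{eq:test}.
Evaluating the uniform policy at \(\mu_0\) gives
\[
0=G_\Phi(\mu_0)-g\cdot\mu_0
\ge\frac1{|B|}\sum_{a\in B}\Big(\sum_b\theta_{ab}(1-p\cdot z^b)+p\cdot s^a\Big).
\]
All terms on the right are nonnegative.
Hence, for \(a\in B\), we have \(s^a=0\) and \(\theta_{ab}=0\) for \(b\notin B\).
\end{proof}

\begin{proof}[of Corollary~\ref{cor:generic}]
Suppose there is no harm and \(\{a,b\}\) is a consideration set.
Subtracting the two equalities in Eq.~\eqref{eq:test} shows that each \(t=(u(b,x)-u(a,x))/\lambda\) solves
\[
\theta_{ab}(e^t-1)-\theta_{ba}(e^{-t}-1)-\lambda t=0.
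\]
The derivative of the left side, multiplied by \(e^t\), is a nonzero polynomial of degree at most two in \(e^t\).
By Rolle's theorem the equation has at most three roots, and one is zero.
Thus \(u_b-u_a\) takes at most two distinct nonzero values.

If no action weakly dominates all others, at least two actions survive the reduction.
Join two strictly positive vectors with different unique maximizers by a segment.
No three of the vertices \(z^a\) are collinear, so triple ties lie in finitely many subspaces of codimension two.
After a small perturbation the segment avoids them, and it contains a point with exactly two maximizers.
A two-element consideration set therefore exists.
This proves~(ii).
It also proves necessity in~(i), since without dominance the payoff difference takes both signs.

For sufficiency in~(i), a dominant action makes \(G_\Phi\) linear.
In the other case, subtract one payoff vector from both, which changes \(G_\Phi\) by a linear function.
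Let \(\mu^+\) and \(\mu^-\) be the probabilities of a positive and of a negative payoff difference.
States with zero difference drop out of the objective for \(r\) and of Eq.~\eqref{eq:gross}.
Hence \(G_\Phi(\mu)\) is the homogeneous extension of a two-state gross value, evaluated at \((\mu^+,\mu^-)\).
It is convex by Theorem~\ref{thm:main} with \(n=2\).
\end{proof}

\subsection{Every Noisy Signal Can Harm}
\label{app:noisy}

\begin{proof}[of Proposition~\ref{prop:noisy}]
Merge realizations with equal posteriors.
Let \(\mu_1\) be a vertex of the convex hull of the posteriors, and choose \(\rho\) with \(\rho\cdot\mu_1>\rho\cdot\mu_y\) for all realizations \(y\ne1\).
Since \(n\ge3\), there is a small \(d\ne0\) with \(\one\cdot d=\rho\cdot d=0\) such that \(\mu_1\pm d\) have full support.
Let \(\bar\mu=\sum_{y\ne1}\alpha_y\mu_y/(1-\alpha_1)\).
For small \(s>0\), set \(\mu^s=(1-s)\mu_1+s\bar\mu\) and \(\beta=\alpha_1/(1-s)\), so that \(\mu_0=\beta\mu^s+(1-\beta)\bar\mu\).

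Apply Lemma~\ref{lem:implement} to \(Q=\{\mu_y:y\ne1\}\cup\{\mu^s\pm d\}\) and \(R=\{\mu_1\}\), which \(\rho\) separates.
Combine the equal split on \(\mu^s\pm d\) with the selected splits at the other posteriors.
The resulting split of \(\mu_0\) is supported on \(Q\) and hence net-optimal.
By the selection rule,
\[
G_\Phi(\mu_0)\ge-\frac\beta2\big(\Phi(\mu^s+d)+\Phi(\mu^s-d)\big)
+\frac{1-\beta}{1-\alpha_1}\sum_{y\ne1}\alpha_yG_\Phi(\mu_y).
\]
The decision problem depends on \(s\), but the lemma always gives \(|G_\Phi(\mu_y)|\le\max|\Phi|\) for \(y\ne1\), and \(G_\Phi(\mu_1)<-\Phi(\mu_1)\).
Therefore
\[
\liminf_{s\to0}\Loss\ge\alpha_1\Big(\Phi(\mu_1)-\tfrac12\Phi(\mu_1+d)-\tfrac12\Phi(\mu_1-d)\Big),
\]
which is positive by strict concavity.
\end{proof}

\subsection{Classification with Separable Costs}
\label{app:classification}

\begin{proof}[of Theorem~\ref{thm:classification}]
The baseline adds a linear term to \(G_\Phi\), so take \(b=0\).
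If \(w\ge\phi'(0+)-\phi'(1)\), the tangent bounds on \(\phi\) at \(0\) and \(1\) give
\(w\nu_a+\Phi(\nu)\le w+\Phi(e_a)\).
Full revelation is then net-optimal and \(G_\Phi\equiv w\).
Assume from now on that \(w<\phi'(0+)-\phi'(1)\).

\emph{The gross value.}
For a belief \(\mu\), write \(\mu(J)=\sum_{x\in J}\mu_x\) and consider
\begin{equation}
h(l)=\max_{\varnothing\ne J\subseteq\X}\{\mu(J)-(|J|-1)l\}.
\label{eq:water}
\end{equation}
The left side is strictly increasing and the right side is nonincreasing.
The right side is at least \(h(l_n)\) at \(l_n\) and at most \(h(l_1)=1\) at \(l_1\).
So there is a unique solution \(l\in[l_n,l_1]\).
We claim that \(G_\Phi(\mu)=wh(l)\).

Since \(h(l)>l\), Eq.~\eqref{eq:water} says that \(\sum_x\max\{\mu_x-l,0\}=h(l)-l\).
Let \(m_x=\min\{\mu_x,l\}\).
For labels with \(\mu_a>l\), the beliefs \(\nu^a=m+(h(l)-l)e_a\), with weights \((\mu_a-l)/(h(l)-l)\), form a split of \(\mu\).
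All posteriors are supported in \(\supp\mu\), so we restrict to those states, where \(m_x>0\).
Define
\[
D(p,t)=\phi(t)+\phi'(t)(p-t)-\phi(p)\ge0,
\qquad
\beta(t)=\max_{p\in[0,1]}\{wp-D(p,t)\}.
\]
For \(t\in(0,l_1]\), the unique maximizer is \(h(t)\), and the envelope theorem gives
\(\beta(t)=\int_{\phi'(t)-w}^{\phi'(t)}(\phi')^{-1}(s)\,ds\).
Thus \(\beta\) is strictly increasing.
The function \(T(\nu)=\Phi(\nu)+\sum_xD(\nu_x,m_x)\) is affine, and
\[
w\nu_a+\Phi(\nu)\le T(\nu)+\beta(m_a)\le T(\nu)+\beta(l).
\]
Equality throughout holds at each \(\nu^a\) above, and it requires \(\nu_a=h(l)\).
Hence the proposed split is net-optimal, and every net-optimal split has gross utility \(wh(l)\).

\emph{Convexity.}
Let \(\sigma_k(t)=t+(k-1)h^{-1}(t)\) on \([h(l_n),1]\).
For \(s\in[0,1]\), let \(f_k(s)\) be the least \(t\) in this interval with \(\sigma_k(t)\ge s\).
Then \(f_k(s)\le h(l_k)\), and Eq.~\eqref{eq:water} gives
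\[
G_\Phi(\mu)=w\max_{\varnothing\ne J\subseteq\X}f_{|J|}(\mu(J)).
\]
Suppose \(h\) is convex on \([l_n,l_2]\).
Then \(\sigma_k\) is increasing and concave on \([h(l_n),h(l_k)]\) for \(k\ge2\), and \(\sigma_1\) is linear.
Each \(f_k\) is first constant and then the inverse of such a function, so it is convex.
Hence \(G_\Phi\) is convex.

Conversely, for \(l\in[l_n,l_2]\), put \(s=h(l)+l\) and
\[
\mu^s=\Big(\frac s2,\ \frac s2,\ \frac{1-s}{n-2},\ \ldots,\ \frac{1-s}{n-2}\Big).
\]
Here \(s/2>l\ge l_n\ge(1-s)/(n-2)\), so \(l\) solves Eq.~\eqref{eq:water} and \(G_\Phi(\mu^s)=w\sigma_2^{-1}(s)\).
If \(G_\Phi\) is convex, then \(\sigma_2\), and hence \(h^{-1}\), is concave on \([h(l_n),h(l_2)]\).
Thus \(h\) is convex on \([l_n,l_2]\).

\emph{Tsallis costs.}
For \(q=1\), we have \(h(l)=e^wl\).
For \(q\ne1\), we have \(h(l)^{q-1}=l^{q-1}+w(q-1)/q\), so
\[
h'(l)=\Big(1+\frac{w(q-1)}q\,l^{1-q}\Big)^{(2-q)/(q-1)}.
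\]
The base is positive and strictly decreasing in \(l\).
Hence \(h\) is strictly concave when \(1<q<2\) and convex otherwise.
For \(q>1\), we have \(\phi'(0+)-\phi'(1)=q/(q-1)\).
Since \(l_n<l_2\), the stated range follows.
\end{proof}

\section{Verification of the Exclusion Example}
\label{app:example}

In Example~\ref{ex:exclusion}, the vector \(z^a\) is a permutation of \((K,4,4)\) for a targeted treatment and of \((K/2+3,K/2+3,1)\) for a broad treatment.

At the uniform prior, equal weights on the targeted treatments give \(p=\one/(K+8)\).
Then \(p\cdot z^a\) equals \(1\) for targeted treatments and \((K+7)/(K+8)\) for broad ones, so Eq.~\eqref{eq:kkt} holds.
The three targeted vectors are linearly independent, so the optimal weights are unique.
Eq.~\eqref{eq:gross} gives \(G_\Phi(\mu_0)=(K\log K+8\log4)/(K+8)\).

After one disease is excluded, choosing the matching broad treatment gives \(p_x=1/(K+6)\) on the two remaining states.
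For every other action, \((K+6)\,p\cdot z^a\) is \(K+4\), \(8\), or \(K/2+4\), and each is below \(K+6\).
That broad treatment is therefore uniquely optimal, with gross utility \(\log(K/2+3)\).
At \(K=1000\), the two gross values are approximately \(6.86393\) and \(6.22059\), and the loss is approximately \(0.64334\).

\end{document}
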